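# Fusion rules of lattice 2-permutation orbifolds from two conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Xu and Yu computed the fusion rules of $(V_L\otimes V_L)^{\mathbb Z_2}$ for every positive definite even lattice $L$, using the fusion rules of $V_{\sqrt2L}^+$ and quantum dimensions. We give a short proof that uses neither. After the standard projection formula, the twisted-sector products follow from two commutators: one conserves a Heisenberg charge, and the other conserves a coset conformal weight. We also correct the printed formula for the product of two twisted-type modules.

## 1. Introduction

### The theorem

Let $L$ be a positive definite even lattice of rank $d\ge1$, with dual $L^\circ$. Throughout, $\lambda,\mu,\nu,\gamma,\delta\in L^\circ$ and $i,j,k\in\mathbb Z/2$, and $\equiv$ means congruence modulo $L$.

Put $V=V_L\otimes V_L$, let $\sigma$ be the flip, and let $U=V^\sigma$. Write $\boxtimes$ for the fusion product of $U$-modules. There are three families of $U$-modules to consider.

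- $M_{\lambda,\mu}=V_{\lambda+L}\otimes V_{\mu+L}$.
- $D_\lambda^i$ is the $(-1)^i$-eigenspace of the flip on $M_{\lambda,\lambda}$. Thus $M_{\lambda,\lambda}=D^0_\lambda\oplus D^1_\lambda$ and $U=D_0^0$.
- $T_\lambda=T_\lambda^0\oplus T_\lambda^1$ is the irreducible $\sigma$-twisted $V$-module attached to $V_{\lambda+L}$ (see §2). Its summand $T^i_\lambda$ is spanned by the vectors with weights in
$$\frac d{16}+\frac{\langle\lambda,\lambda\rangle}4+\frac i2+\mathbb Z .$$

The modules $M_{\lambda,\mu}$, $D^i_\lambda$ and $T_\lambda$ depend only on cosets modulo $L$. The labelling of the two halves of $T_\lambda$ depends on the vector $\lambda$. Comparing weights gives, for $\beta\in L$,
$$T^i_{\lambda+\beta}=T_\lambda^{\,i+s(\lambda,\beta)},\qquad s(\lambda,\beta):=\langle\lambda,\beta\rangle+\tfrac12\langle\beta,\beta\rangle \bmod 2.\tag{0}$$

**Theorem.** *The irreducible $U$-modules are $M_{\lambda,\mu}\cong M_{\mu,\lambda}$ with $\lambda\not\equiv\mu$, the $D^i_\lambda$, and the $T^i_\lambda$. For all values of the labels,*

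$$M_{\lambda,\mu}\boxtimes M_{\gamma,\delta}\cong M_{\lambda+\gamma,\mu+\delta}\oplus M_{\lambda+\delta,\mu+\gamma},\tag{1}$$

$$M_{\lambda,\mu}\boxtimes D^i_\nu\cong M_{\lambda+\nu,\mu+\nu},\tag{2}$$

$$M_{\lambda,\mu}\boxtimes T^i_\nu\cong T^0_{\lambda+\mu+\nu}\oplus T^1_{\lambda+\mu+\nu},\tag{3}$$

$$D^i_\lambda\boxtimes D^j_\mu\cong D^{i+j}_{\lambda+\mu},\tag{4}$$

$$D^i_\lambda\boxtimes T^j_\mu\cong T^{i+j}_{2\lambda+\mu},\tag{5}$$

$$T^i_\lambda\boxtimes T^j_\mu\cong\bigoplus_{2\nu\equiv\lambda+\mu}D_\nu^{\,i+j+s(\mu,\,\lambda+\mu-2\nu)}\ \oplus\bigoplus_{\substack{\gamma+\delta\equiv\lambda+\mu\\ \gamma\not\equiv\delta}}M_{\gamma,\delta}.\tag{6}$$

*In (6), $\nu$ runs over cosets in $L^\circ/L$, and $\{\gamma,\delta\}$ over unordered pairs of cosets.*

Formulas (1)–(5) are parts (a) and (b) of [DXY, Theorem 6.1]. Formula (6) is the corrected form of part (c), which is false as printed in the arXiv version. Section 4 matches the notation and gives counterexamples.

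### Previous work

*Reduction to $V^+_{\sqrt2L}$.* Dong, Xu and Yu treated rank one in [DXY1] and arbitrary rank in [DXY]. They decompose every irreducible $U$-module over $V_{\sqrt2L}\otimes V^+_{\sqrt2L}$ and apply the Abe–Dong–Li fusion rules [ADL]. They then finish case by case with quantum dimensions and the global dimension formula. They remark: "It is not clear to us how to achieve this without using the quantum dimensions." Elsinger [E] extended this method to isometries of order two.

*The Verlinde formula.* The modular data and fusion rules of 2-permutation orbifolds appear in the physics literature [BHS] and for conformal nets [KLX]. Modular transformations of lattice orbifold characters are computed in [BEKT]. Jiang and Sun [JS] treat permutation-twisted sectors by a twisted Verlinde formula.

*Twisted tensor products.* Products of permutation-twisted modules are computed in [DLXY] by transforming intertwining operators, and in [G] by conformal blocks. These are products over $V$, so they do not by themselves give the superscripts in (5) and (6). The categorical computation in [EJP] assumes that there are no nontrivial invertible objects, whereas every irreducible $V_L$-module is invertible.

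### What is new

The contribution is the proof in §3. The only fusion rule it takes as input is the addition of cosets for lattice algebras. It uses no representation theory of $V^+_{\sqrt2L}$, no quantum dimensions, no $S$-matrix, and no previously computed product involving a twisted module.

Induction along $U\subset V$ is a standard tool [KO, McR], also used in [DLXY]. The conservation law in Step 3 is suggested by the coset construction [GKO] and by Li's construction of simple currents [Li]. Deducing (6) from the symmetry of fusion rules follows [DXY].

## 2. Standard facts

Let $\mathfrak h=\mathbb C\otimes_{\mathbb Z} L$, viewed inside the weight one space of $V_L$. For $h\in\mathfrak h$ put $h^\pm=h\otimes\mathbf 1\pm\mathbf 1\otimes h$. Note that $h^+\in U$.

**(A) Lattice modules** [D, DL, DLM]. Every weak $V_L$-module is a direct sum of the irreducible modules $V_{\lambda+L}$. Fusion adds the cosets, and taking contragredients negates them. The same holds for $V\cong V_{L\oplus L}$, whose irreducible modules are the $M_{\lambda,\mu}$.

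**(B) Twisted modules** [BDM]. The categories of weak $V_L$-modules and weak $\sigma$-twisted $V$-modules are isomorphic. Hence every twisted module is a direct sum of the irreducible modules $T_\lambda$. As a vector space $T_\lambda$ is $V_{\lambda+L}$. On it, $h^+(n)$ acts as $h(2n)$, and the weight operator acts as $\frac12L(0)+\frac d{16}$.

**(C) Clifford theory** [DM, MT]. Let $W$ be an irreducible $V$-module, twisted or not. If $W\not\cong W\circ\sigma$, then $W$ is irreducible over $U$. Otherwise the two eigenspaces of an involution implementing $\sigma$ on $W$ are irreducible over $U$. The only coincidences among these $U$-modules come from replacing $W$ by $W\circ\sigma$.

On $M_{\lambda,\lambda}$ the involution is the flip, and on $T_\lambda$ it distinguishes the two classes of weights modulo $\mathbb Z$. So the modules listed in the theorem are irreducible, with only the identifications already stated.

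**(D) Induction.** The algebra $U$ is $C_2$-cofinite [A]. Hence its grading-restricted generalized modules form a braided tensor category under $\boxtimes$ [H], in which $V$ is a commutative algebra [HKL].

The modules over this algebra are the direct sums of an untwisted and a $\sigma$-twisted $V$-module. Their relative tensor product $\boxtimes_V$ respects this $\mathbb Z/2$-grading [McR, Main Theorem 1(1),(2)]. On untwisted modules it is the usual fusion product of $V$ [CKM].

As for any commutative algebra [KO, CKM], induction $F(X)=V\boxtimes X$ is a tensor functor, and
$$\operatorname{Hom}_V(F(X),W)\cong\operatorname{Hom}_U(X,W),\qquad W\boxtimes X\cong W\boxtimes_VF(X).\tag{7}$$
The second isomorphism is the projection formula. It is the cancellation $W\boxtimes_V(V\boxtimes X)\cong W\boxtimes X$ of $U$-modules. Nothing in (D) is specific to lattices.

**(E) Intertwining operators.** Fusion rules satisfy $N_{X,Y}^Z=N_{Z',X}^{Y'}$, where a prime denotes the contragredient [FHL]. If $X,Y$ are irreducible and $\mathcal Y\ne0$ has type $\binom Z{X\ Y}$, then $\mathcal Y(x,z)y\neq0$ for all nonzero $x\in X$ and $y\in Y$ [DL, Proposition 11.9]. For $u$ in the algebra, the Jacobi identity gives
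$$[u_0,\mathcal Y(x,z)]=\mathcal Y(u_0x,z),\qquad [u_1,\mathcal Y(x,z)]=z\,\mathcal Y(u_0x,z)+\mathcal Y(u_1x,z).\tag{8}$$

## 3. Proof of the theorem

### Step 1. The untwisted products

Since $U$ is a direct summand of $V$, every $U$-module $X$ is a direct summand of $F(X)$. By (A)–(D), $X$ is therefore a direct sum of modules on our list. In particular the list is complete, and $N^Z_{X,Y}$ is the multiplicity of an irreducible $Z$ in $X\boxtimes Y$.

The adjunction in (7) now gives
$$F(M_{\gamma,\delta})=M_{\gamma,\delta}\oplus M_{\delta,\gamma},\qquad F(D^i_\nu)=M_{\nu,\nu},\qquad F(T^i_\nu)=T_\nu .\tag{9}$$
Formulas (1) and (2) follow from (9), the projection formula and (A).

For (4), take a nonzero $V_L$-intertwining operator $\mathcal Y$ of type $\binom{V_{\lambda+\mu+L}}{V_{\lambda+L}\ V_{\mu+L}}$. The $V$-intertwining operator $\mathcal Y\otimes\mathcal Y$ commutes with the flips. It therefore restricts to a $U$-intertwining operator of type $\binom{D^{i+j}_{\lambda+\mu}}{D^i_\lambda\ D^j_\mu}$, which is nonzero by (E). So $D^i_\lambda\boxtimes D^j_\mu$ contains $D^{i+j}_{\lambda+\mu}$. It contains nothing else, because (2) gives
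$$(D^0_\lambda\oplus D^1_\lambda)\boxtimes D^j_\mu\cong D^0_{\lambda+\mu}\oplus D^1_{\lambda+\mu}.$$
This proves (4). In particular, every $D^i_\lambda$ is invertible.

### Step 2. Conservation of charge

Say that a vector $x$ in a $U$-module has *charge* $\nu$ if $h^+(0)x=\langle h,\nu\rangle x$ for all $h\in\mathfrak h$. The module $M_{\lambda,\mu}$ is spanned by vectors with charges in $\lambda+\mu+L$. By (B), $T_\nu$ is spanned by vectors with charges in $\nu+L$. The first formula in (8), with $u=h^+$, says that intertwining operators add charges.

By (7) and (9),
$$M_{\lambda,\mu}\boxtimes T^i_\nu\cong M_{\lambda,\mu}\boxtimes_VT_\nu .$$
Since $M_{\lambda,\mu}$ is invertible for $\boxtimes_V$, the right side is an irreducible twisted module, say $T_\gamma$. Charges add, so $\gamma\equiv\lambda+\mu+\nu$. This proves (3).

### Step 3. Conservation of coset weight

By (3),
$$(D^0_\lambda\boxtimes T^j_\mu)\oplus(D^1_\lambda\boxtimes T^j_\mu)\cong T^0_{2\lambda+\mu}\oplus T^1_{2\lambda+\mu}.$$
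Both products on the left are irreducible, since the $D^i_\lambda$ are invertible. Write $D^0_\lambda\boxtimes T^j_\mu\cong T^k_{2\lambda+\mu}$. To prove (5), it suffices to show that $k=j$.

Choose an orthonormal basis $b_1,\dots,b_d$ of $\mathfrak h$. The conformal vector of $V$ is $\omega^++\omega^-$, where
$$\omega^\pm=\tfrac14\sum_a b_a^\pm(-1)^2\mathbf 1\in U .$$
Let $K=\omega^-_1$ be the weight operator of $\omega^-$.

By (B), the operator $\omega_1^+$ acts on the vectors of charge $\nu$ in $T_\nu$ as
$$\tfrac14\langle\nu,\nu\rangle+\tfrac12\sum_a\sum_{n>0}b_a(-2n)\,b_a(2n).$$
The second term is diagonal in the monomial basis, with integer eigenvalues. Subtracting $\omega_1^+$ from the total weight gives:

$(*)$ *On the vectors of charge $\nu$ in $T^i_\nu$, the operator $K$ is diagonalizable, with eigenvalues in $\frac d{16}+\frac i2+\mathbb Z$.*

Now let $\mathcal Y\neq0$ have type $\binom{T^k_{2\lambda+\mu}}{D^0_\lambda\ T^j_\mu}$, and put $v=e^\lambda\otimes e^\lambda\in D^0_\lambda$. This vector has charge $2\lambda$ and is killed by every $h^-(n)$ with $n\ge0$. Hence $\omega^-_0v=\omega^-_1v=0$, and (8) gives
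$$[K,\mathcal Y(v,z)]=0 .$$

Take a $K$-eigenvector $w\in T^j_\mu$ of charge $\mu$, namely $e^\mu$ if $j=0$ and $b_1(-1)e^\mu$ if $j=1$. By (E), some coefficient of $\mathcal Y(v,z)w$ is nonzero. It is a vector of charge $2\lambda+\mu$ in $T^k_{2\lambda+\mu}$, with the same $K$-eigenvalue as $w$. Applying $(*)$ to both vectors gives $k=j$. This proves (5).

### Step 4. Symmetry

The module $F(T^i_\lambda\boxtimes T^j_\mu)\cong T_\lambda\boxtimes_VT_\mu$ is untwisted. By (9), no $T^k_\nu$ occurs in $T^i_\lambda\boxtimes T^j_\mu$.

By (A), $M_{\gamma,\delta}'\cong M_{-\gamma,-\delta}$. The pairing is flip-invariant, so $(D^k_\nu)'\cong D^k_{-\nu}$. Taking contragredients must therefore permute the remaining irreducibles. It negates charges and preserves weights, so $(T^j_\mu)'\cong T^j_{-\mu}$.

By (E), the multiplicity of an irreducible $Z$ in $T^i_\lambda\boxtimes T^j_\mu$ thus equals the multiplicity of $T^j_{-\mu}$ in $Z'\boxtimes T^i_\lambda$.

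- Let $Z=M_{\gamma,\delta}$. By (3), the multiplicity is $1$ if $\gamma+\delta\equiv\lambda+\mu$, and $0$ otherwise.
- Let $Z=D^k_\nu$, and put $\beta=\lambda+\mu-2\nu$. By (5), $Z'\boxtimes T^i_\lambda\cong T^{k+i}_{-\mu+\beta}$. By (0), this is $T^j_{-\mu}$ exactly when $\beta\in L$ and $k=i+j+s(-\mu,\beta)$. Finally, $s(-\mu,\beta)=s(\mu,\beta)$.

This proves (6) and the theorem. ∎

## 4. Comparison with the printed statement

In the notation of [DXY],
$$(\lambda\ \mu)=M_{\lambda,\mu},\qquad \widetilde{(\lambda\ i)}=D^i_\lambda,\qquad \widehat{(\lambda\ i)}=T^i_\lambda .$$
The first identity is their definition. The second holds because $\widetilde{(\lambda\ 0)}$ is the summand containing $e^\lambda\otimes e^\lambda$. For the third, $\widehat{(\lambda\ i)}$ is by definition the twisted-type module containing $V_{\lambda/\sqrt2+\sqrt2L}\otimes V_{\sqrt2L}^{T_{\chi_\lambda},\pm}$, with sign $(-1)^i$. That space contains a vector of charge $\lambda$ and weight in $\frac{\langle\lambda,\lambda\rangle}4+\frac d{16}+\frac i2+\mathbb Z$.

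Thus (a)(i) is (4), (a)(ii) is (2), and (b) is (3) and (5). The three cases (a)(iii)–(v) are (1), after splitting each $M_{\nu,\nu}$.

Part (c) relies on the assertion that $\widehat{(\lambda+\beta\ i)}=\widehat{(\lambda\ i)}$ for all $\beta\in L$. By (0), this can fail. Two corrections result.

**The superscripts in (c)(i).** Suppose $\frac{\lambda+\mu}2\in L^\circ$ and $2\gamma\in L$. The summand $D_{(\lambda+\mu)/2+\gamma}$ has superscript $i+j+\langle2\gamma,\gamma+\mu\rangle$. The printed superscript is $i+j$. A sign of this kind is also present in Elsinger's formula [E].

Here is an independent check. For the root lattice $L=\mathbb Z\alpha$ of type $A_1$, the coset construction [GKO] gives
$$U=L_{\widehat{sl}_2}(2,0)\otimes L(\tfrac12,0),\qquad T^0_0=L_{\widehat{sl}_2}(2,0)\otimes L(\tfrac12,\tfrac1{16}).$$
By the Ising fusion rules, the nontrivial summand of $T^0_0\boxtimes T^0_0$ is $L_{\widehat{sl}_2}(2,0)\otimes L(\frac12,\frac12)$. Its lowest weight space has dimension one, so it is the exterior square $D^1_{\alpha/2}$, as (6) says. The printed formula gives the symmetric square $D^0_{\alpha/2}$, whose lowest weight space has dimension three.

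**The hypothesis of (c)(ii).** The summands $D^k_\nu$ are absent exactly when $\lambda+\mu\notin2L^\circ+L$. The printed condition is $\lambda+\mu\notin2L^\circ$. For $L=E_8$, with $\lambda$ a root and $\mu=0$, the printed sum is empty, while the product is $D_0^{i+j+1}$.

## 5. A variant without induction

This section is not needed for the theorem. It shows that the saving does not depend on the tensor-categorical results in (D).

In place of (D), use only general facts of the kind already used in [DXY]. The algebra $U$ is rational and $C_2$-cofinite [A, CM], fusion is associative, and the list of irreducibles is complete [DRX]. Moreover,
$$\operatorname{qdim}X=\lim_{q\to1^-}\frac{\operatorname{ch}X}{\operatorname{ch}U}$$
is positive and multiplicative under fusion [DJX].

Put $l=|L^\circ/L|$ and $q=e^{-2\pi y}$. The character of $V_{\lambda+L}$ is $\chi_\lambda=\theta_{\lambda+L}/\eta^d$, which is asymptotic to $l^{-1/2}e^{\pi d/(12y)}$ as $y\to0$. The characters of $M_{\lambda,\mu}$, $D^i_\lambda$ and $T_\lambda$ are
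$$\chi_\lambda(q)\chi_\mu(q),\qquad \tfrac12\big(\chi_\lambda(q)^2+(-1)^i\chi_\lambda(q^2)\big),\qquad\chi_\lambda(q^{1/2}).$$
Their quantum dimensions are therefore $2$, $1$ and $2\sqrt l$.

By additivity, it suffices to prove (1), (2) and (4) for irreducible factors. The irreducible summands on the right are then distinct. Each occurs on the left, by restricting and projecting lattice intertwining operators. Comparing quantum dimensions gives equality.

The action of $V$ on $T_\nu$ shows that the invertible module $D^1_0$ exchanges $T^0_\nu$ and $T^1_\nu$. So both have quantum dimension $\sqrt l$. By (E) and the untwisted rules, $M_{\lambda,\mu}\boxtimes T^i_\nu$ has no untwisted summand. By charge, it is a sum of copies of $T^0_{\lambda+\mu+\nu}$ and $T^1_{\lambda+\mu+\nu}$. It is fixed by $D^1_0$ and has quantum dimension $2\sqrt l$, which gives (3).

Step 3 and the multiplicity calculation in Step 4 now apply unchanged. The summands found in (6) have total quantum dimension $l$, so there are no others.
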